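\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\HC}{\mathbf{H}_{\mathbf{C}}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\p}{\partial}

\begin{document}
\title[Growth of Wiener chaos]{On the growth of Wiener chaos for the unbiased stochastic Navier--Stokes equation}
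\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Navier--Stokes equation with Wick nonlinearity is considered in $\R^d$, $d\ge2$. It is shown that its solution is a regular generalized process for as long as the mean flow stays regular. The $n$-th chaos is a continuous adapted process of size at most $C^n\sqrt{n!}$. The exponential rate is found exactly: it is the reciprocal of the least norm of a complex control that makes the deterministic equation break down. For every nondegenerate noise, and for a generic noise, this rate is positive. The solution is then not square integrable on any time interval, and the factor $\sqrt{n!}$ cannot be improved.
\end{abstract}
\maketitle

\section{Introduction}

Let $d\ge 2$ and $0\le r<T$. Three equations for solenoidal fields on $[r,T]\times\R^d$ appear in this paper. They are the Navier--Stokes equation
\begin{equation}\label{ns}
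\p_tu_0=\cP[\cA u_0-u_0^k\p_ku_0+f],
\end{equation}
its unbiased random perturbation
\begin{equation}\label{wick}
\p_tu=\cP[\cA u-u^k\lozenge\p_ku+f+(\sigma^i\p_iu+g)\lozenge\dot W_t],\qquad u(r)=w,
\end{equation}
and the equation with a complex control $h$,
\begin{equation}\label{ctrl}
\p_tU=\cP[\cA U-U^k\p_kU+f+(\sigma^i\p_iU+g,h(t))_Y].
\end{equation}
Here $\cA v=\p_i(a^{ij}\p_jv)+b^i\p_iv$, $\cP$ is the solenoidal projection, $\lozenge$ is the Wick product, and $W$ is a cylindrical Wiener process in a separable Hilbert space $Y$. The coefficients are real and deterministic.

Equation (\ref{wick}) was introduced by Mikulevicius and Rozovskii \cite{MR}. Their main theorem gives, during the lifetime of $u_0$, a unique adapted solution that does not depend on a basis. This solution is a linear functional on a space of Wiener polynomials, with no control of its growth. For a uniformly bounded basis and deterministic $w$, they also place it in a Kondratiev space $\cS_{-1}$ that depends on the basis. At the end of their Section 3 they point out that their estimates do not reach the intrinsic space $\cG^{-1}$ of regular generalized functions of \cite{GKS}. They expect, but do not prove, that the variance is infinite. Kondratiev space solutions of related equations are constructed in \cite{KL}, \cite{LR} and \cite{LPSZ}.

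We show that the solution $u=\sum u_n$ does belong to $\cG^{-1}$, under weaker assumptions on $f$ and $g$ and with random initial values allowed (Theorem \ref{t1}). In particular, each chaos $u_n$ is an ordinary process with paths in a space $\X$ of strong solutions. For deterministic $w$ and arbitrary noise we then prove that
\begin{equation}\label{rate}
\limsup_{n\to\infty}\Big(\frac{\E\|u_n\|_{\X}^2}{n!}\Big)^{1/(2n)}=\frac1{\rho_*},
\end{equation}
where $\rho_*$ is the infimum of the $L_2$-norms of the controls for which (\ref{ctrl}) has no solution in $\X$ (Theorem \ref{t2}). This is a rigorous instance of the principle, known in physics from Lipatov's work \cite{Lip}, that high orders of a perturbation series are governed by a least action problem.

Our main task is to show that the rate (\ref{rate}) is not zero. We prove this for all nondegenerate noises and for generic $g$, whatever the dimension, the operator $\cA$ and the mean flow (Theorem \ref{t3}). Thus the exponent $-1$ is optimal and the variance is infinite. Some condition on the noise is needed (Example \ref{ex}). We do not classify the exceptional noises, and we do not know whether the upper limit in (\ref{rate}) is a limit. The lower bound holds on every time interval; at every fixed time we prove it only in the stationary case.

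The closest earlier lower bound is that of Kaligotla and Lototsky \cite[Theorem 3.2]{KL}, for the Wick--Burgers equation with a Gaussian initial value. They use the Hopf--Cole formula to show that the $S$-transform is not entire. We make the same reduction, and so need singular solutions of (\ref{ctrl}). For $d=3$ and $\cA=\Delta$, complex singular solutions were found by Li and Sinai \cite{LS}, and real ones with a smooth force were obtained recently in \cite{OAI} (see also \cite{LeR}). We do not use these constructions. Our argument is indirect, and it also covers variable coefficients and the plane, where real solutions are globally regular (Corollary \ref{cor}). It combines a choice of a dominant term in the manner of Wiman and Valiron (see \cite{Hay}) with the amplification of waves by an imaginary drift. The latter effect also underlies the ill-posedness of complex Euler equations; compare \cite{AO}.

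\subsection{Notation}
Repeated spatial indices are summed, and $\langle x\rangle=(1+|x|^2)^{1/2}$. We write $\bH^s_l$ and $\bL_l=\bH^0_l$ for the Sobolev and Lebesgue spaces of complex vector fields on $\R^d$. Their norms are $|\cdot|_{s,l}$ and $|\cdot|_l$, also when the components are $Y$-valued. A number $p>d$ is fixed, and
\[
\X_l=C([r,T],\bH^1_l)\cap L_l([r,T],\bH^2_l),\qquad \X=\{v\in\X_2\cap\X_p:\operatorname{div}v=0\}.
\]
Elements of $\X$ are bounded functions. The complexification of $\mathbf H=L_2([0,T],Y)$ is $\HC$, with norm $|h|$. The product $(\cdot,\cdot)_Y$ is extended bilinearly. Finally,
\[
\omega_0=1,\qquad \omega_n=(n/e)^{n/2},\qquad\text{so that}\quad \omega_n\le\sqrt{n!}\le(n+1)\omega_n .
\]

\section{Regular generalized random variables}

\subsection{Wiener chaos and the $S$-transform}
All random variables are measurable with respect to $W$, and $E,E'$ denote separable complex Banach spaces. For $v\in L_2(\Omega;E)$ and $h\in\HC$ put $\|v\|=(\E|v|_E^2)^{1/2}$ and
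\[
Sv(h)=\E[v\,\mathcal E(h)],\qquad \mathcal E(h)=\exp\Big(\int_0^Th\,dW-\frac12\int_0^T(h,h)_Y\,dt\Big).
\]
The function $Sv$ determines $v$. The $n$-th chaos $\cH_n(E)$ consists of those $v$ for which $Sv$ is homogeneous of degree $n$. The $n$-th chaos component $p_n(h)$ of $\mathcal E(h)$ has norm $|h|^n/\sqrt{n!}$. Hence
\begin{equation}\label{S}
|Sv(h)|_E\le\|v\|\,|h|^n/\sqrt{n!},\qquad v\in\cH_n(E).
\end{equation}
Fix an orthonormal basis $(e_k)$ of $\mathbf H$. Let $W(e_k)=\int_0^Te_k\,dW$, and let $(\xi_\alpha)$ be the associated Cameron--Martin basis, so that $S\xi_\alpha(\sum\zeta_ke_k)=\zeta^\alpha/\sqrt{\alpha!}$. Denote by $\Pi_N$ the orthogonal projection onto the closed span of $\{e_k:k>N\}$. The conditional expectation of $v$ given $\{W(e_k):k>N\}$ has $S$-transform $Sv\circ\Pi_N$.

\begin{definition}
For $0\le\beta\le1$, $\cG^{-\beta}(E)$ is the space of formal series $v=\sum v_n$, $v_n\in\cH_n(E)$, such that $\|v_n\|\le C^{n+1}(n!)^{\beta/2}$ for some $C$. For $R>0$, $\cG_R(E)$ is the Banach space of such series with
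\[
\|v\|_R=\sum_nR^n\|v_n\|/\omega_n<\infty .
\]
\end{definition}

These spaces involve no basis and no Gelfand triple, and $\cG^{-1}=\bigcup_R\cG_R$. By (\ref{S}), the series $Sv(h)=\sum Sv_n(h)$ converges absolutely if $v\in\cG_R$ and $|h|\le R$.

\subsection{Wick product and substitution}
The first lemma is a Banach space form of the H\"older inequality for Wick products; see \cite{DLS} for the scalar case.

\begin{lemma}\label{lw}
Let $Q:E\to\cH_j(E')$ be bounded and linear, and let $v\in\cH_k(E)$. There is $Q\lozenge v\in\cH_{j+k}(E')$ such that
\[
S(Q\lozenge v)(h)=S\big(Q[Sv(h)]\big)(h),\qquad \frac{\|Q\lozenge v\|}{\omega_{j+k}}\le\frac{\|Q\|}{\omega_j}\,\frac{\|v\|}{\omega_k}.
\]
Consequently, a bounded bilinear map $B:E\times E\to E$ induces a bilinear map $B^\lozenge$ on each $\cG_R(E)$, of norm at most $\|B\|$, with $SB^\lozenge(v,v')=B(Sv,Sv')$.
\end{lemma}

\begin{proof}
We may assume $j,k\ge1$. Write $W=sW^1+cW^2$ with independent copies $W^1,W^2$, where $s^2=j/(j+k)$ and $c^2=k/(j+k)$. The variable $X=(Q[v(W^2)])(W^1)$ has norm at most $\|Q\|\|v\|$. By independence and homogeneity,
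\[
\E[X\mathcal E(h)]=s^jc^kS(Q[Sv(h)])(h).
\]
Take $Q\lozenge v=s^{-j}c^{-k}\E[X|W]$, and note that $s^jc^k=\omega_j\omega_k/\omega_{j+k}$. For the last statement use $Q=B(\cdot,v'_j)$ and sum over $j$ and $k$.
\end{proof}

\begin{lemma}\label{ls}
Let $v\in\cH_j(E)$, $h\in\HC$ and $N\ge0$. There are $v^{(m)}\in\cH_m(E)$, $0\le m\le j$, linear in $v$ and polynomial in $h$, such that
\[
Sv(h+\Pi_Nk)=\sum_{m=0}^jSv^{(m)}(k)\quad(k\in\HC),\qquad \|v^{(m)}\|\le\frac{2^{j/2}|h|^{j-m}}{\sqrt{(j-m)!}}\|v\|.
\]
\end{lemma}

\begin{proof}
Let $W'$ be an independent copy of $W$; primes will refer to it. If $X=v((W+W')/\sqrt2)$, then $\E[X\mathcal E(k)\mathcal E'(h)]=2^{-j/2}Sv(k+h)$. For $N=0$ we can therefore take $v^{(m)}=2^{j/2}\E[Xp'_{j-m}(h)|W]$ and apply the Cauchy--Schwarz inequality. For other $N$, condition further on $\{W(e_k):k>N\}$.
\end{proof}

\section{The unbiased equation in $\cG^{-1}$}

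The following assumptions are in force from now on. All coefficients are measurable.

\textbf{A1.} The matrix $(a^{ij})$ is symmetric, and $a^{ij}\eta_i\eta_j\ge\delta|\eta|^2$ for a fixed $\delta>0$ and all $\eta\in\R^d$.

\textbf{A2.} The $x$-derivatives of $a^{ij}$ of order $0,1,2$ are bounded, and so are those of $b^i$ and of the $Y$-valued functions $\sigma^i$ of order $0,1$.

\textbf{A3.} $\int_r^T(|f(t)|_l^l+|g(t)|_{1,l}^l)\,dt<\infty$ for $l=2,p$.

The first two are those of \cite{MR}. In place of A3, that paper requires integrability of $|f|^l_{1,l}+|g|^{2l}_{1,l}$.

A solution of (\ref{ctrl}) is an element of $\X$ that satisfies the time-integrated equation in $\bL_2$. It is determined by its initial value on every time interval. Indeed, since solutions are bounded, the difference $D$ of two of them satisfies
\[
\frac d{dt}|D|_2^2+\delta|\nabla D|_2^2\le C(1+|h(t)|_Y^2)|D|_2^2 .
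\]

\begin{definition}
Let $w\in\cG^{-1}(\bH^2_2\cap\bH^2_p)$ be solenoidal. We call $u\in\cG^{-1}(\X)$ a solution of (\ref{wick}) if, for all $h$ near $0$ in $\HC$, the field $Su(h)$ solves (\ref{ctrl}) with initial value $Sw(h)$.
\end{definition}

Separating the homogeneous parts in $h$ gives the triangular system that defines a solution in \cite[Section 4]{MR}. By the energy estimate, that system has at most one solution in $\X$. So, when the assumptions of \cite{MR} also hold, $u$ is the generalized solution constructed there.

For $U\in\X$ set
\[
\cL_Uv=\cP[\cA v-U^k\p_kv-v^k\p_kU].
\]
Proposition \ref{stokes} in Appendix II solves the linear It\^o equation
\begin{equation}\label{lin}
dV=(\cL_UV+\cP F)\,dt+\cP G\,dW_t,\qquad V(r)=v_r .
\end{equation}
We name four of its solutions; data that are not listed are zero:
\[
\begin{array}{llcll}
\mathcal I_Uv: & v_r=v; &\quad& \cB_U(v,v'): & F=-v^k\p_kv';\\
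\cC_Uv: & G=\sigma^i\p_iv; && Z_U: & G=\sigma^i\p_iU+g.
\end{array}
\]
The map $\mathcal I_U$ is bounded from the solenoidal part of $\bH^2_2\cap\bH^2_p$ to $\X$. Since $|v^k\p_kv'|_l\le C|v|_{1,p}|v'|_{1,l}$, the map $\cB_U:\X\times\X\to\X$ is bounded. Also $\cC_U:\X\to\cH_1(\X)$ is bounded and $Z_U\in\cH_1(\X)$. Write $\cC_U(h)v=S(\cC_Uv)(h)$.

Suppose that $U$ solves (\ref{ctrl}) with control $h_0$. Then $U+v$ solves it with control $h$ and initial value $U(r)+v_r$ if and only if
\begin{equation}\label{fix}
v=\mathcal I_Uv_r+SZ_U(h-h_0)+\cC_U(h)v+\cB_U(v,v).
\end{equation}

\begin{theorem}\label{t1}
Let $w=\sum w_n\in\cG^{-1}(\bH^2_2\cap\bH^2_p)$ be solenoidal. Equation (\ref{wick}) has a solution $u=\sum u_n\in\cG^{-1}(\X)$ if and only if (\ref{ns}) has a solution in $\X$ with initial value $w_0$. In that case $u$ is unique, its term $u_0$ is that solution of (\ref{ns}), and
\[
\E\|u_n\|_\X^2\le C^{n+1}n!,\qquad n\ge0 .
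\]
If all $w_n$ are $\mathcal F^W_r$-measurable, then all $u_n$ are adapted. For $r<r'<T$, the restriction of $u$ to $[r',T]$ is the only solution there with initial value $u(r')$.
\end{theorem}

\begin{proof}
Necessity follows by taking $h=0$. Conversely, put $U=u_0$ and consider in $\cG_R(\X)$ the equation
\[
v=\mathcal I_U(w-w_0)+Z_U+\cC_U\lozenge v+\cB_U^\lozenge(v,v).
\]
As $R\to0$, the first two terms have norm $O(R)$. By Lemma \ref{lw}, the operator $\cC_U\lozenge$ has norm $O(R)$ and $\|\cB_U^\lozenge\|\le\|\cB_U\|$. For small $R$ the right-hand side is thus a contraction of a small ball. The $S$-transform of the fixed point satisfies (\ref{fix}) with $h_0=0$, so $u=u_0+v$ is a solution.

Uniqueness and the last statement follow from uniqueness for (\ref{ctrl}). If $w$ is $\mathcal F_r^W$-measurable, uniqueness on $[r,t]$ gives $Su(h)(t)=Su(h1_{[0,t]})(t)$. This says that $u_n(t)=\E[u_n(t)|\mathcal F^W_t]$ for all $n$.
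\end{proof}

\begin{remark}
It follows that $u(t)\in\cG^{-1}(\bH^1_2\cap\bH^1_p)$ for every $t$ and, by Fubini's theorem, that $u(t)\in\cG^{-1}(\bH^2_2\cap\bH^2_p)$ for almost every $t$. The word ``almost'' cannot be removed, even under the assumptions of \cite{MR}. Let $\cA=\Delta$, $Y=\R$ and $\sigma=f=w=0$. For $4^{-j-1}<T-t\le4^{-j}$, let $g(t)$ be a solenoidal wave packet with frequencies of order $2^j$, $|g(t)|_{1,2}=1$ and $|g(t)|_{1,p}\le C$. Then
\[
\E|u_1(T)|_{2,2}^2=\int_r^T|e^{(T-t)\Delta}g(t)|^2_{2,2}\,dt=\infty .
\]
\end{remark}

\subsection{The exact rate of growth}
In the rest of the paper $w$ is real and deterministic, and (\ref{ns}) is assumed to have a solution $u_0\in\X$ with $u_0(r)=w$. Let $U(h)\in\X$ be the solution of (\ref{ctrl}) with initial value $w$, when it exists. Put
\[
\rho_*=\inf\{|h|:h\in\HC,\ U(h)\text{ does not exist}\}\in(0,\infty].
\]

\begin{theorem}\label{t2}
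Formula (\ref{rate}) holds. Equivalently, $u\in\cG_R(\X)$ for $R<\rho_*$ and $u\notin\cG_R(\X)$ for $R>\rho_*$.
\end{theorem}

\begin{proof}
If $u\in\cG_R(\X)$, then $Su(h)$ solves (\ref{ctrl}) for all $|h|<R$, by analytic continuation. Hence $R\le\rho_*$.

For the converse fix $\rho<\rho_*$, and let $\mathbf B=\{h\in\HC:|h|\le\rho\}$. We first show that all but finitely many modes of the noise are a small perturbation, uniformly on $\mathbf B$.

\emph{Claim.} There are $N$ and a bounded family $u^h\in\cG_\rho(\X)$, $h\in\mathbf B$, such that
\begin{equation}\label{uh}
Su^h(k)=U(h+\Pi_Nk),\qquad |k|\le\rho .
\end{equation}
Moreover, $u^h$ is holomorphic in $\zeta\in\mathbf C^N$, $|\zeta|<\rho$, for $h=h_\zeta=\sum_{m\le N}\zeta_me_m$.

Fix $h_0\in\mathbf B$ and let $U=U(h_0)$. For $v\in\X$ put $\cC^{(0)}v=v$, and let $\cC^{(j+1)}v$ solve (\ref{lin}) with $G=\sigma^i\p_i\cC^{(j)}v$ and other data zero. Apply Proposition \ref{stokes} $j$ times, separately for $l=2$ and $l=p$. It shows that $\cC^{(j)}:\X\to\cH_j(\X)$ has norm at most $C^{j+1}$ and that $S(\cC^{(j)}v)(h)=\cC_U(h)^jv$. By (\ref{S}), the Neumann series for $(1-\cC_U(h))^{-1}$ converges for every $h$.

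For $h\in\mathbf B$, Lemma \ref{ls} applied to $\cC^{(j)}v$ gives operators $Q_{j,m}:\X\to\cH_m(\X)$ with
\[
\sum_{j}\sum_{m\le j}\frac{\rho^m\|Q_{j,m}\|}{\omega_m}\le C\sum_m\frac{(\sqrt2C\rho)^m}{\omega_m}\sum_n\frac{(\sqrt2C\rho)^n}{\sqrt{n!}}<\infty .
\]
By Lemma \ref{lw}, the operator $\mathcal Rv=\sum Q_{j,m}\lozenge v$ is bounded on $\cG_\rho(\X)$, uniformly in $h\in\mathbf B$ and $N$. It is holomorphic in $h$, and
\[
S(\mathcal Rv)(k)=(1-\cC_U(h+\Pi_Nk))^{-1}Sv(k).
\]
Let $Z^N$ be the conditional expectation of $Z_U$ given $\{W(e_k):k>N\}$. Since $Z_U$ is in the first chaos, martingale convergence gives $\|Z^N\|\to0$. Therefore $SZ_U$ is a norm limit of finite rank operators, and it is continuous from the weak topology of $\mathbf B$ to the norm topology of $\X$. It follows that
\[
v=\mathcal R\big[SZ_U(h-h_0)+Z^N+\cB^\lozenge_U(v,v)\big]
\]
is solved by contraction in a small ball of $\cG_\rho(\X)$, provided that $N\ge N(h_0)$ and $h$ lies in a suitable weakly open neighborhood of $h_0$ in $\mathbf B$. By (\ref{fix}), $u^h=U+v$ satisfies (\ref{uh}). Finitely many such neighborhoods cover $\mathbf B$, and we take the largest of the corresponding $N$. The local definitions agree, because (\ref{uh}) determines $u^h$. Holomorphy passes from the iterates to the fixed point. This proves the Claim.

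Expand $u^{h_\zeta}=\sum_{\alpha\in\mathbf N_0^N}\zeta^\alpha v^\alpha$. Cauchy's estimate with radii $\rho\sqrt{\alpha_m/|\alpha|}$ gives
\[
\|v^\alpha\|_\rho\le C\rho^{-|\alpha|}\,\omega_{|\alpha|}\Big/\prod_m\omega_{\alpha_m}.
\]
By (\ref{uh}), the terms of $v^\alpha$ are independent of $W(e_1),\dots,W(e_N)$. For small $k=h_\zeta+\Pi_Nk$ we have $Su(k)=\sum\zeta^\alpha Sv^\alpha(k)$. Hence
\[
u_n=\sum_{|\alpha|\le n}\sqrt{\alpha!}\,\xi_\alpha\,v^\alpha_{n-|\alpha|}.
\]
There are at most $(n+1)^N$ terms, and $\sqrt{\alpha!}\le(n+1)^N\prod\omega_{\alpha_m}$. Since $\omega_j\omega_{n-j}\le\omega_n$, we obtain $\|u_n\|\le C(n+1)^{2N}\rho^{-n}\omega_n$. It remains to let $\rho\uparrow\rho_*$.
\end{proof}

\section{Infinite variance and optimality of $\cG^{-1}$}

Let $I=[t_1,t_2]\subset[r,T]$ with $t_1<t_2$. Set
\[
\gamma(I)=\limsup_{n\to\infty}\Big(\frac1{n!}\,\E\int_I|u_n(t)|_2^2\,dt\Big)^{1/(2n)}\le\frac1{\rho_*}.
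\]
If $\gamma(I)>0$, then $u\notin\cG^{-\beta}(L_2(I,\bL_2))$ for every $\beta<1$. Nor is $u$ then the expansion of an element of $L_q(\Omega;L_2(I,\bL_2))$, $1<q\le2$. Indeed, Nelson's hypercontractivity inequality bounds the $n$-th chaos of such an element by $C(q-1)^{-n/2}$.

Denote by $\cS(I)$ the Fr\'echet space of complex solenoidal Schwartz fields $F(t,x)$ supported in $I\times\R^d$. We call the noise nondegenerate if the following holds.

\textbf{N.} For every real $F\in\cS([r,T])$ there is $h\in\mathbf H$ such that $\cP(g,h)_Y=F$ and $(\sigma^i,h)_Y=0$ for all $i$.

\begin{theorem}\label{t3}
(a) If N holds, then $\gamma(I)>0$ for every $I$. In particular, $\rho_*<\infty$. If in addition $a,b,\sigma,g$ and $u_0$ do not depend on time, then
\[
\limsup_{n\to\infty}\big(\E|u_n(t)|_2^2/n!\big)^{1/(2n)}>0\qquad\text{for every }t\in(r,T].
\]

(b) For every $I$ there is a real $F\in\cS(I)$ with the following property. For any $\sigma$, $g$ and unit vector $\ell\in Y$, the equation with $g$ replaced by $g+sF\ell$ has $\gamma(I)>0$ for almost every $s\in\R$. If $\sigma=g=0$, this holds for every $s\ne0$.
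\end{theorem}

Part (b) applies even to a single Brownian motion. Taking all $I$ with rational ends, we see that the coefficients $g$ for which $\gamma(I)>0$ for every $I$ form a prevalent set, in the sense of \cite{HSY}, in the Banach space defined by A3.

\begin{example}\label{ex}
1. Let $Y$ be the space of real solenoidal $\phi$ with $\langle x\rangle^d\phi\in\bH_2^{d+1}$. Let $\sigma=0$ and $(g(x),\phi)_Y=\phi(x)$. Then $|g(x)|_Y+|\nabla g(x)|_Y\le C\langle x\rangle^{-d}$, and N holds with $h(t)=F(t)$. It still holds after any independent noise, additive or multiplicative, is added.

2. Let $d=2$, $\cA=\Delta$, $Y=\R$, $\sigma=f=w=0$ and $g=x^\perp\phi(|x|^2)$ with $\phi\in C_0^\infty$. The heat flow preserves fields of this form, and their nonlinear term is a gradient. So $U(h)$ is linear in $h$, $\rho_*=\infty$, and $u=u_1$ is Gaussian.
\end{example}

Theorem \ref{t3} rests on a deterministic statement. For $F\in\cS(I)$ define $U_n=U_n[F]\in\X$, $n\ge1$, by
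\begin{equation}\label{Un}
\p_tU_n=\cL_{u_0}U_n-\sum_{m=1}^{n-1}\cP(U_m^k\p_kU_{n-m})+1_{n=1}F,\qquad U_n(r)=0.
\end{equation}
Thus $u_0+\sum z^nU_n[F]$ is the formal solution of (\ref{ns}) with force $f+zF$. Each $U_n$ is a homogeneous polynomial of degree $n$ in $F$, and it vanishes for $t\le t_1$. Below, $\|\cdot\|_\infty$ is the supremum over $I\times\R^d$.

\begin{proposition}\label{key}
For every $I$ there is a real $F\in\cS(I)$ such that
\[
\limsup_{n\to\infty}\|U_n[F]\|^{1/n}_{L_2(I,\bL_2)}>0 .
\]
\end{proposition}

\subsection{Preliminary estimates and wave packets}

\begin{lemma}\label{ap}
For each bounded subset of $\cS(I)$ there are $C_0\ge1$ and $\kappa>0$ such that, for all $F$ in it and all $n\ge1$,
\[
\|U_n\|_\X\le C_0^n,\qquad\|U_n\|_{C^\kappa(I\times\R^d)}\le C_0^n,\qquad\|\langle x\rangle^\kappa U_n\|_\infty\le C_0^n .
\]
\end{lemma}

\begin{proof}
The equation $v=zU_1+\cB_{u_0}(v,v)$ has a bounded holomorphic solution in a fixed small disc, so Cauchy's estimate gives the first bound. By (\ref{Un}), the norms of $\p_tU_n$ in $L_p(I,\bL_p)$ also grow at most geometrically. The second bound now follows from Morrey's embedding and the inequality $|v|_\infty\le C|v|_p^{1-d/p}|v|_{1,p}^{d/p}$.

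For the third, let $\theta=\min(\langle x\rangle,L)^{1/2}$, $L\ge1$. Then $|\nabla\theta|\le\theta$, and $\theta^2$ is an $A_2$ weight uniformly in $L$. So the Riesz transforms are uniformly bounded in $L_2(\theta^2dx)$ \cite[Chapter V]{St}. Write $\cL_{u_0}$ as in (\ref{split}) below. If $\p_tv=\cL_{u_0}v+\cP H$, multiplication by $\theta^2\bar v$ gives
\[
\frac d{dt}|\theta v|_2^2\le C(1+|\nabla u_0|_\infty)|\theta v|_2^2+C|\theta H|_2|\theta v|_2 .
\]
Since $\int_I|\nabla v|_\infty dt\le C\|v\|_\X$, the numbers $y_n=\sup_I|\theta U_n|_2$ satisfy
\[
y_n\le C1_{n=1}+C\sum_{m<n}y_mC_0^{n-m}.
\]
Thus $y_n\le C_1^n$, uniformly in $L$. If $|U_n(t,x)|=\varepsilon$, the H\"older bound gives $|U_n(t,\cdot)|\ge\varepsilon/2$ on the ball about $x$ of radius $(\varepsilon/2C_0^n)^{1/\kappa}\le1$. Hence $\langle x\rangle\varepsilon^2(\varepsilon/2C_0^n)^{d/\kappa}\le CC_1^{2n}$. This is the third bound, after a change of $\kappa$ and $C_0$.
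\end{proof}

Fix a real $\chi\in C_0^\infty(\{|y|<1\})$ with $|\chi|_2=1$, and a nonnegative $\chi_0\in C_0^\infty(0,1)$ with integral $1$. For $N\ge1$ define solenoidal fields
\[
\varphi_\pm(y)=\mp\ii\,(-\p_2,\p_1,0,\dots,0)\big[N^{-d/2}\chi(y/N)e^{\pm\ii y_1}\big].
\]
They are supported in $|y|\le N$ and satisfy
\begin{equation}\label{packet}
|\varphi_\pm|_2=1+O(1/N),\qquad|\p_j\varphi_\pm\mp\ii\delta_{j1}\varphi_\pm|_{1,2}=O(1/N).
\end{equation}
For $M\ge N$ and a point $(t_0,x_0)$ put
\begin{equation}\label{seed}
\Phi_\pm(t,x)=M^2N\chi_0\big(N(1+M^2(t-t_0))\big)\,\varphi_\pm(M(x-x_0)).
\end{equation}
This force creates the packet just after the time $t_0-M^{-2}$. Let $[F]_m$ be the largest supremum of $\langle x\rangle^m|\p^\alpha_{t,x}F|$ over $|\alpha|\le m$. Then
\[
[\Phi_\pm]_m\le c_m\Lambda^{m+1},\qquad \Lambda=NM^2\langle x_0\rangle,
\]
where $c_m\ge1$ depends only on $m$, $\chi$ and $\chi_0$. Define
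\[
\cK=\{F\in\cS(I):[F]_m\le c_me^{m^5}\text{ for all }m\ge0\}.
\]
This set is compact, convex and balanced. Maximizing $(m+1)\log\Lambda-m^5$ over $m$, we find that
\begin{equation}\label{cost}
\Phi_\pm\in\exp\big(C(\log\Lambda)^{5/4}\big)\,\cK\qquad\text{if }[t_0-M^{-2},t_0]\subset I,\ \Lambda\ge2 .
\end{equation}
In particular, $\cK\neq\{0\}$.

\subsection{Proof of Proposition \ref{key}}
Put $m_n=\sup_{F\in\cK}\|U_n[F]\|_\infty$, so that $m_1>0$ and $m_n\le C_0^n$. Steps 1--4 show that
\begin{equation}\label{goal}
\limsup_{n\to\infty} m_n^{1/n}>0 .
\end{equation}
Suppose instead that $m_n^{1/n}\to0$. We will find a large solution that is almost constant on its natural parabolic scale. It multiplies the packets $\varphi_\pm$ by factors close to $e^{\pm\phi(z)}$, and this will contradict Cauchy's estimates.

Below, $R$ is a large parameter, and the constants $C,c>0$ do not depend on it.

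\subsubsection*{Step 1. The dominant term}
Let $\nu\ge1$ attain
\[
A=\max_{n\ge1}n^{-3/4}\log(m_nR^n)\ge\log(m_1R).
\]
Set
\[
\lambda=A\nu^{3/4}/4,\qquad\mu=e^\lambda,\qquad\rho=R\mu^{-3/\nu},\qquad\psi(x)=4x^{3/4}-3x .
\]
Then $\lambda\to\infty$ as $R\to\infty$, and
\begin{equation}\label{prof}
m_n\rho^n\le\mu^{\psi(n/\nu)}\quad(n\ge1),\qquad m_\nu\rho^\nu=\mu .
\end{equation}
The function $\psi$ is concave with maximum $\psi(1)=1$. Also $2\psi(3/4)<1.95$ and $\psi(3/2)<0.93$. The equality in (\ref{prof}) gives $\rho\ge1/C_0$. For large $R$ we have $1\le\log(C_0R)\le2A$ and $\nu A\le(4\lambda)^{4/3}$. Hence
\begin{equation}\label{nu}
\nu\le\nu\log(C_0R)\le C\lambda^{4/3}.
\end{equation}

Choose $F\in\cK$ and $(t_0,x_0)\in I\times\R^d$ so that the fields $V_n=\rho^nU_n[F]$ satisfy $|V_\nu(t_0,x_0)|\ge\mu/2$. After relabeling the coordinates, $|V^1_\nu(t_0,x_0)|\ge\mu/(2\sqrt d)$. Lemma \ref{ap} and (\ref{nu}) give
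\begin{equation}\label{crude}
\langle x_0\rangle+\max_{n\le2\nu}\sup_{t\in I}|V_n(t)|_2\le\exp(C\lambda^{4/3}).
\end{equation}
The series $V(z)=\sum z^nV_n$ is entire in the norm $\|\cdot\|_\infty$. Bounding $\psi$ by its tangent at $3/2$, we get from (\ref{prof}) and (\ref{nu})
\begin{equation}\label{tail}
\sum_{n>3\nu/2}\|V_n\|_\infty\le\mu^{0.95},\qquad\sup_{|z|\le1}\|u_0+V(z)\|_\infty\le M:=\lambda^2\mu .
\end{equation}

\subsubsection*{Step 2. The solution is almost constant}
Let $Q_s=(t_0-s^2,t_0]\times\{|x-x_0|<s\}$ and $s_1=\mu^{-0.98}$. Extend $V_n$ by zero, and $a^{ij}$ by $\delta_{ij}$, to $t<t_1$. We claim that
\begin{equation}\label{slow}
\sup_{|z|\le1}\ \operatorname*{osc}_{Q_{s_1}}V(z)\le\mu^{1-c},\qquad t_0-s_1^2\ge t_1 .
\end{equation}

Let $n\le3\nu/2$. In (\ref{Un}) and (\ref{split}), move all derivatives in the lower order terms to the outside, using A2 and incompressibility. This gives
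\begin{equation}\label{div}
\p_tV_n-\p_i(a^{ij}\p_jV_n)=\p_iG^i+G^0 .
\end{equation}
Each component of $G=(G^0,\dots,G^d)$ is a sum of a bounded number of terms $\mathcal TH$. Here $\mathcal T$ is the identity or a second order Riesz transform, and
\[
|H|\le C\Big(|V_n|+1_{n=1}\rho|F|+\sum_{m=1}^{n-1}|V_m||V_{n-m}|\Big).
\]
By concavity, $\psi(m/\nu)+\psi((n-m)/\nu)\le2\psi(3/4)$. Also $\rho\le\mu/m_1$. Thus (\ref{prof})--(\ref{crude}) give
\[
|H(t)|_\infty\le\mu^{1.95},\qquad|H(t)|_2\le\exp(C\lambda^{4/3}).
\]
For $q=\lambda^{4/3}$, interpolation yields $|H(t)|_q\le C\mu^{1.95}$. The norm of $\mathcal T$ in $L_q$ is at most $Cq$. Put $s_0=\mu^{-0.97}$, so that $s_0^{-d/q}\le C$. By H\"older's inequality,
\[
\Gamma:=\Big(\frac1{|Q_{s_0}|}\int_{Q_{s_0}}|G|^{d+3}\Big)^{1/(d+3)}\le C\lambda^{4/3}\mu^{1.95}.
\]
The De Giorgi--Nash estimate \cite[Chapter III, Theorem 10.1]{LSU}, after scaling, says that a bounded weak solution of (\ref{div}) in $Q_{s_0}$, $s_0\le1$, satisfies
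\[
\operatorname*{osc}_{Q_{s_1}}V_n\le C(s_1/s_0)^{\kappa_0}\Big(\sup_{Q_{s_0}}|V_n|+s_0\Gamma\Big),\qquad s_1\le s_0/2 .
\]
Here $C$ and $\kappa_0>0$ depend only on $d$ and the ellipticity bounds. The right-hand side is at most $C\mu^{1-\kappa_0/100}$. Summing over $n\le3\nu/2$ and using (\ref{tail}) proves the first part of (\ref{slow}). The case $n=\nu$ shows that $V_\nu$ has no zero in $Q_{s_1}$, which proves the second.

\subsubsection*{Step 3. The response to a wave packet}
Take $N=\mu^{0.01}$ in (\ref{seed}). By (\ref{slow}), (\ref{crude}) and (\ref{cost}), $\Phi_\pm\in\exp(C\lambda^{5/3})\cK$. Write $U=u_0+V(z)$. Let $D_\pm(z)\in C(I,\bL_2)\cap L_2(I,\bH^1_2)$ be the variational solution of
\begin{equation}\label{D}
\p_tD=\cP[\cA D-\p_k(U^kD+D^kU)]+\Phi_\pm,\qquad D(t_1)=0 .
\end{equation}
The coefficient $U$ is bounded and entire in $z$, so $D_\pm$ is entire. Its Taylor coefficients obey the recursion obtained by differentiating (\ref{Un}) with respect to $F$. By uniqueness,
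\[
D_\pm(z)=\sum_{n\ge1}(z\rho)^{n-1}\,\p_\zeta U_n[F+\zeta\Phi_\pm]\big|_{\zeta=0}.
\]
If $\Phi\in\cK$, Cauchy's estimate on $|\zeta|=1/n$ gives $\|\p_\zeta U_n[F+\zeta\Phi]|_{\zeta=0}\|_\infty\le e\,n\,m_n$. Since $\psi(x)+x\le27-x$ and $\rho\ge1/C_0$, it follows that for $|z|\le\mu^{1/\nu}$
\begin{equation}\label{outer}
\|D_\pm(z)\|_\infty\le\exp(C\lambda^{5/3})\sum_nn\,\mu^{27-n/\nu}\le\exp(C'\lambda^{5/3}).
\end{equation}

Now let $|z|\le1$, and pass to the variables $\tau=M^2(t-t_0)\in[-1,0]$ and $y=M(x-x_0)$. With $\widetilde U=U/M$, equation (\ref{D}) becomes
\begin{equation}\label{Dr}
\begin{split}
\p_\tau D={}&\cP\big[\p_i(a^{ij}\p_jD)+M^{-1}b^i\p_iD-\p_k(\widetilde U^kD+D^k\widetilde U)\big]\\
&+N\chi_0(N(1+\tau))\varphi_\pm,\qquad D|_{\tau=-1}=0 .
\end{split}
\end{equation}
We have $|\widetilde U|\le1$ everywhere. Put
\[
U_*=V(z;t_0,x_0)/M,\qquad \phi(z)=-\ii U_*^1,\qquad a_*^{ij}(\tau)=a^{ij}|_{y=0}.
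\]
The set $-1\le\tau\le0$, $|y|\le N$ corresponds to a subset of $Q_{s_1}$. On it, $\widetilde U-U_*$ and $a-a_*$ are $O(\mu^{-c})$, by (\ref{slow}) and A2. Define $\eta_\pm$ by
\[
\eta_\pm'=(-a_*^{11}\pm\phi)\eta_\pm+N\chi_0(N(1+\tau)),\qquad\eta_\pm(-1)=0 .
\]
Then $|\eta_\pm|\le C$ and $\eta_\pm(0)=\exp(\pm\phi-\int_{-1}^0a_*^{11}d\tau)+O(1/N)$.

By (\ref{packet}) and $\p_k(\varphi_\pm^kU_*)=0$, the solenoidal field $\eta_\pm\varphi_\pm$ satisfies (\ref{Dr}) up to an error that is $O(\mu^{-c})$ in $L_2([-1,0],\bH_2^{-1})$. The constant in the energy estimate for (\ref{Dr}) does not depend on $R$. Hence $|D_\pm-\eta_\pm\varphi_\pm|_2=O(\mu^{-c})$ at $\tau=0$.

Consider the entire functions
\[
J_\pm(z)=\exp\Big(\int_{-1}^0a_*^{11}d\tau\Big)\int D_\pm(z)\big|_{\tau=0}\cdot\overline{\varphi_\pm}\,dy .
\]
The last estimate and (\ref{outer}) show that
\begin{align}
J_\pm(z)&=e^{\pm\phi(z)}+O(\mu^{-c}),&&|z|\le1,\label{J1}\\
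|J_\pm(z)|&\le\exp(C\lambda^{5/3}),&&|z|\le e^{\lambda/\nu}.\label{J2}
\end{align}
Moreover, $\phi(0)=0$ and $|\phi|\le2$ in the unit disc, and the $\nu$-th Taylor coefficient of $\phi$ satisfies $|\phi_\nu|\ge(2\sqrt d\,\lambda^2)^{-1}$.

\subsubsection*{Step 4. The contradiction}
By (\ref{J1}), $J_+J_--1=O(\mu^{-c})$ in the unit disc. Let $\rho_1=\exp(\lambda^{1/4}/\nu)$. Hadamard's three circles theorem and (\ref{J2}) give
\[
|J_+J_--1|\le C\exp\big(-c\lambda(1-\lambda^{-3/4})+C\lambda^{5/3-3/4}\big)\le\tfrac12,\qquad|z|\le\rho_1,
\]
for large $R$, because $5/3-3/4<1$. So $J_+=e^\Psi$ with $\Psi$ holomorphic in this disc. By (\ref{J1}) we can choose the branch so that $\Psi=\phi+O(\mu^{-c})$ in the unit disc. Then the $\nu$-th Taylor coefficient of $\Psi$ satisfies $|\Psi_\nu|\ge c\lambda^{-2}$. On the other hand, Carath\'eodory's inequality and (\ref{J2}) give
\[
|\Psi_\nu|\le2\rho_1^{-\nu}\Big(\max_{|z|=\rho_1}\operatorname{Re}\Psi-\operatorname{Re}\Psi(0)\Big)\le C\lambda^{5/3}\exp(-\lambda^{1/4}).
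\]
These bounds are incompatible for large $R$. This proves (\ref{goal}).

\subsubsection*{Step 5. A single real force}
By (\ref{goal}), Lemma \ref{ap} and Lemma \ref{one} in Appendix I, there is $F'+\ii F''\in\cS(I)$, with $F',F''$ real, for which $\limsup\|U_n\|_\infty^{1/n}>0$. Lemma \ref{ae}, applied to $s\mapsto U_n[F'+sF'']$, gives a real $F$ with the same property. Finally, the H\"older bound of Lemma \ref{ap} implies
\[
\|U_n\|^2_{L_2(I,\bL_2)}\ge c\,\|U_n\|_\infty^2\big(\|U_n\|_\infty/C_0^n\big)^{(d+1)/\kappa}.
\]
Proposition \ref{key} is proved.\qed

\subsection{Proof of Theorem \ref{t3}}
Let $F$ be given by Proposition \ref{key}.

(a) Take $h$ from condition N. Then $Su_n(h)=U_n[F]$ for $n\ge1$, and (\ref{S}) gives
\[
\gamma(I)\ge|h|^{-1}\limsup_{n\to\infty}\|U_n[F]\|_{L_2(I,\bL_2)}^{1/n}>0 .
\]
In the stationary case take $I=[r,t]$. For $0\le\tau\le t-r$ let $h_\tau(s)=h(s-\tau)1_{s\ge r+\tau}$. Then $|h_\tau|\le|h|$ and $Su_n(h_\tau)(t)=U_n[F](t-\tau)$. Therefore
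\[
\sup_{s\in I}|U_n[F](s)|_2^2\le|h|^{2n}\,\E|u_n(t)|_2^2/n!,
\]
which proves the second assertion.

(b) Take $h\equiv\ell$. By induction on $n$, $Su_n(h)$ is a polynomial in $s$ of degree at most $n$, and the coefficient of $s^n$ is $U_n[F]$. The maximum of its $L_2(I,\bL_2)$-norm over the complex disc $|s|\le1$ is therefore at least the norm of $U_n[F]$. Now apply Lemma \ref{ae} and (\ref{S}). If $\sigma=g=0$, then $Su_n(h)=s^nU_n[F]$, and no exceptional $s\neq0$ occurs.\qed

\begin{remark}
The exponent in the Kondratiev space estimate \cite[Proposition 1]{MR} is optimal as well. Let $\sigma=0$ and $g=F\ell$, and take a basis with $e_1=\ell/\sqrt T$. The coefficient of $u$ at the multi-index $(n,0,0,\dots)$ is $\sqrt{n!}\,T^{-n/2}U_n[F]$. Hence $u\notin\cS_{-\beta}(L_2(I,\bL_2))$ for all $\beta<1$.
\end{remark}

\begin{corollary}\label{cor}
Let $d\ge2$, and let $F$ be as in Proposition \ref{key}. For some $z\in\mathbf C$, equation (\ref{ns}) with force $f+zF$ and initial value $w$ has no solution in $\X$. In particular, a complex solution of the standard two-dimensional Navier--Stokes equation can start from rest and break down in finite time under a Schwartz force.
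\end{corollary}

\begin{proof}
Suppose that a solution exists for every $z$. Let $U$ be the solution for $z_0$, and let $v_F$ solve (\ref{lin}) with force $F$ and other data zero. By uniqueness, the solution for $z$ near $z_0$ is $U+v$, where $v$ is the small solution of $v=(z-z_0)v_F+\cB_U(v,v)$. So the solution is an entire $\X$-valued function of $z$. Its Taylor coefficients are $U_n[F]$, which contradicts Proposition \ref{key}.
\end{proof}

\section{Appendix I. Sequences of polynomials}

The following two facts are of Hartogs type. We include their short proofs.

\begin{lemma}\label{ae}
Let $P_n:\mathbf C\to E$ be polynomials of degree at most $n$, and put $M_n=\max_{|s|\le1}|P_n(s)|$. If $\limsup M_n^{1/n}>0$, then $\limsup|P_n(s)|^{1/n}>0$ for almost every real $s$.
\end{lemma}

\begin{proof}
Pass to a subsequence along which $M_n\ge c^n$. By the Hahn--Banach theorem we may assume that $E=\mathbf C$. If $s_j$ are the zeros of $P_n$, then
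\[
\frac{M_n}{|P_n(s)|}\le\prod_j\frac{1+|s_j|}{|s-s_j|}.
\]
The integral over $[-L,L]$ of $\log^+$ of each factor is bounded by a constant that depends only on $L$. By Fatou's lemma, $\liminf n^{-1}\log^+(M_n/|P_n(s)|)<\infty$ almost everywhere.
\end{proof}

\begin{lemma}\label{one}
Let $P_n$ be continuous $E$-valued polynomials of degree at most $n$ on a complex Fr\'echet space. Assume that the functions $|P_n|^{1/n}$ are uniformly bounded on each bounded set. If $\limsup\,(\sup_\cK|P_n|)^{1/n}>0$ for a compact set $\cK$, then $\limsup|P_n(F)|^{1/n}>0$ for some $F$.
\end{lemma}

\begin{proof}
Choose $n_j\uparrow\infty$ and $F_j\in\cK$ with $|P_{n_j}(F_j)|\ge c^{n_j}$. Again we may assume that $E=\mathbf C$. After passing to a subsequence, $F_j\to F_*$ and $\sum(F_j-F_*)$ converges absolutely in every seminorm. Let
\[
F=F_*+\sum_j\zeta_j(F_j-F_*),
\]
where the $\zeta_j$ are independent and uniform on the unit circle. Rotate all $\zeta_k$, $k\ne j$, by a common phase. Subharmonicity gives
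\[
\E\log|P_{n_j}(F)|\ge\E\log|P_{n_j}(F_*+\zeta_j(F_j-F_*))|\ge n_j\log(c/2).
\]
The last step uses Jensen's formula: for a polynomial $P$ of degree at most $n$, the mean of $\log|P|$ over the unit circle is at least $\log|P(1)|-n\log2$. The variables $n_j^{-1}\log|P_{n_j}(F)|$ are uniformly bounded above. By Fatou's lemma, their upper limit has expectation at least $\log(c/2)$.
\end{proof}

\section{Appendix II. Stochastic Stokes equation}

We use the following case of Krylov's $L_p$-theory \cite[Sections 5 and 7]{Kr}. Assume A1 and A2. For $l=2,p$, let $v_r\in\bH^2_l$ be deterministic, and let $F,G$ be predictable and such that the right-hand side of (\ref{kr}) is finite. Then the equation
\[
dV=(\p_i(a^{ij}\p_jV)+F)\,dt+G\,dW_t,\qquad V(r)=v_r,
\]
has a unique adapted solution such that, for $l=2,p$,
\begin{equation}\label{kr}
\E\|V\|_{\X_l}^l\le C\Big(|v_r|_{2,l}^l+\E\int_r^T(|F|_l^l+|G|_{1,l}^l)\,dt\Big).
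\end{equation}
The same constant serves for every interval $[r,t]$, $t\le T$.

\begin{proposition}\label{stokes}
Let $U\in\X$, and let $v_r,F,G$ be as above with $\operatorname{div}v_r=0$. Then (\ref{lin}) has a unique adapted solution with paths in $\X$. It satisfies (\ref{kr}), with a constant that also depends on $\|U\|_\X$.

If $v_r=F=0$, then $SV(h)$ solves $\p_tv=\cL_Uv+\cP(SG(h),h)_Y$, $v(r)=0$. If in addition $G$ lies in the $j$-th chaos, then $V\in\cH_{j+1}(\X)$.
\end{proposition}

\begin{proof}
For solenoidal $v$, the identity $\cP=1-\nabla\Delta^{-1}\operatorname{div}$ gives
\begin{equation}\label{split}
\begin{split}
\cL_Uv&=\p_i(a^{ij}\p_jv)+\mathcal Nv,\\
\mathcal Nv&=-\nabla\Delta^{-1}\p_i\big((\p_ka^{ij})\p_jv^k\big)+\cP[b^i\p_iv-U^k\p_kv-v^k\p_kU].
\end{split}
\end{equation}
The operator $\mathcal N$ is defined for all $v$. Since $p>d$, we have $\bH_p^1\subset\bL_\infty$ and $\bH_2^1\subset\bL_{2p/(p-2)}$. Therefore $|\mathcal Nv|_l\le C|v|_{1,l}$ for $l=2,p$. Solve
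\[
dV=(\p_i(a^{ij}\p_jV)+\mathcal NV+\cP F)\,dt+\cP G\,dW_t
\]
by iteration in the term $\mathcal NV$. Let $\Delta_m(t)$ be the $l$-th moment of the $\X_l$-norm, over $[r,t]$, of the difference of two successive iterates. By (\ref{kr}), $\Delta_{m+1}(t)\le C\int_r^t\Delta_m(s)\,ds$. So the iterates converge for both values of $l$, and the limit satisfies (\ref{kr}).

Taking the divergence, we see that $\operatorname{div}V$ solves $\p_tq=\p_i(a^{ij}\p_jq)$ with zero initial value. Hence $V$ is solenoidal and solves (\ref{lin}). Uniqueness follows from the energy estimate.

The equation for $SV(h)$ is obtained from It\^o's formula for the product of $V(t)$ and $\mathcal E(h1_{[0,t]})$. By uniqueness for that equation, $SV$ is homogeneous of degree $j+1$ when $SG$ is homogeneous of degree $j$.
\end{proof}

\end{document}
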